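\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\title{Convergence and Semi-Convergence of CGLS\\ with an Unmatched Backprojector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conjugate gradient method for least squares (CGLS) when the transpose of $A$ is replaced by a matrix $B$ with $\|B-A^T\|\le\eps$, as is common in computed tomography. Let $\sigma$ be the smallest singular value of $A$ and $\kappa$ its condition number. We prove that the unmodified method reduces the error by a factor $\tol$ in $O(\kappa\log(1/\tol))$ steps whenever $\eps\log(2\kappa)\log(1/\tol)$ is a small multiple of $\sigma$. This condition is necessary up to the factor $\log(2\kappa)$. For ill-posed problems we prove that the discrepancy principle gives an error of optimal order, under a condition that is again necessary up to one logarithm. If the method is left running it can fail to converge, even when $BA$ is symmetric positive definite, and we show that a restart rule without spectral parameters restores convergence. The proofs use a change of inner product and a family of conserved quantities of the conjugate gradient recurrence.
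\end{abstract}

\noindent\textbf{Key words.} unmatched transpose, conjugate gradients, iterative regularization, discrepancy principle, computed tomography

\smallskip
\noindent\textbf{AMS subject classifications.} 65F10, 65F22, 65J20, 15A24

\section{Introduction}

Large reconstruction problems in computed tomography (CT) are solved by iterations that alternate between a forward projection and a backprojection. The two operations are often discretized in different ways to make each of them fast. The backprojector is then not the transpose of the forward projector, and the standard convergence theory does not apply.

We write the problem and the mismatch as
\begin{equation}\label{eq:problem}
 b=A\bar x+e,\qquad A\in\R^{m\times n},\qquad B=A^T+E,\qquad \|E\|\le\eps .
\end{equation}
Here $\bar x$ is the exact image, $e$ is the noise, and $B$ is the available backprojector. Only products with $A$ and $B$ can be computed.

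For stationary iterations the effect of $E$ is governed by the eigenvalues of $BA$; see Zeng and Gullberg \cite{ZG} and Elfving and Hansen \cite{EH}. Dong, Hansen, Hochstenbach, and Riis \cite{DHHR} restored convergence by shifting these eigenvalues. Their method needs an estimate of the leftmost eigenvalue, and it has the speed of Landweber's iteration. Later work treats proximal gradient methods \cite{CPRST} and the AB- and BA-GMRES methods \cite{HHM}, as well as hybrid and bidiagonalization variants \cite{AR,BPS}. The GMRES methods are fast, but they store one more vector in each step.

With a matched pair, the natural choice is CGLS \cite{HS}. It has short recurrences, needs no parameters, converges at the optimal rate, and is an order-optimal regularization method \cite{Hanke,Nem}. Sidky, Hansen, J{\o}rgensen, and Pan \cite{Sidky} point out that it has no convergence theory when $B\ne A^T$, and that the remedy in \cite{DHHR} does not cover it. The difficulty is that its coefficients rely on orthogonality relations which the mismatch destroys. The perturbation theory of Paige \cite{Paige} and Greenbaum \cite{Gre89}, recently simplified by Chen \cite{Chen}, handles loss of orthogonality. It is designed for rounding errors, and it multiplies the perturbation by powers of the number of steps.

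In this paper we give a convergence theory for CGLS with an unmatched backprojector. Let $\sigma>0$ be the smallest singular value of $A$ and let $\kappa=\|A\|/\sigma$. Theorem~\ref{thm:conv} shows that the method reaches the relative accuracy $\tol$ in $O(\kappa\log(1/\tol))$ steps if
\begin{equation}\label{eq:cond}
 \eps\,\log(2\kappa)\,\log(1/\tol)\le c\,\sigma
\end{equation}
for an absolute constant $c$. Theorem~\ref{thm:semi} is the counterpart for ill-posed problems. There $\sigma$ may be zero, and its role is taken by the smallest singular value that the noise allows one to resolve.

There is little room to improve these results. Derezi\'nski, Epperly, and Meyer \cite{DEM} show that order $\kappa\log(1/\tol)$ products are needed in the worst case even when $A^T$ is available. They also show that $n$ products are needed without $A^T$, even if $\kappa=1$; see also \cite{HHT}. When $\kappa=1$ the choice $B=0$ has $\eps=\sigma$, so no method has a dimension-independent guarantee at $\eps=\sigma$. For CGLS itself we show that the factor $\log(1/\tol)$ in \eqref{eq:cond} cannot be removed.

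The paper is organized as follows. Section~\ref{sec:cgls} defines the iteration and shows how it can fail. Section~\ref{sec:inner} constructs an inner product in which the mismatch is weaker, and Section~\ref{sec:conserved} bounds its accumulated effect. Sections~\ref{sec:conv} and~\ref{sec:semi} establish convergence and semi-convergence. Section~\ref{sec:examples} gives examples on sharpness, and Section~\ref{sec:concl} concludes.

We use the following notation. The symbols $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ denote the 2-norm and its inner product, and $M+z$ means $M+zI$. Unless stated otherwise, $c$ and $C$ are positive absolute constants whose values may change from line to line, and $O(\eta)$ is a quantity of modulus at most $C\eta$. All arithmetic is exact.

\section{The Unmatched CGLS Iteration}\label{sec:cgls}

We consider the usual CGLS algorithm with $B$ in place of $A^T$. Starting from $x_0=0$ and $r_0=b$, it computes for $j=0,1,2,\ldots$
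\begin{equation}\label{eq:cgls}
\begin{aligned}
 s_j&=Br_j, & \rho_j&=\|s_j\|^2, & p_j&=s_j+\frac{\rho_j}{\rho_{j-1}}\,p_{j-1}\quad(p_0=s_0),\\
 \omega_j&=\frac{\rho_j}{\|Ap_j\|^2}, & x_{j+1}&=x_j+\omega_jp_j, & r_{j+1}&=r_j-\omega_jAp_j .
\end{aligned}
\end{equation}
Thus $r_j=b-Ax_j$. Step $j$ \emph{breaks down} if $s_j=0$ or $Ap_j=0$.

It is convenient to rescale the search directions. Put
\[
 F_j=\|r_j\|^2,\qquad S_j=\sum_{i\le j}\frac1{\rho_i},\qquad D_j=\omega_j\rho_j,\qquad
 y_j=\sum_{i\le j}\frac{r_i}{\rho_i},\qquad g_j=\frac{p_j}{\rho_j}.
\]
Then \eqref{eq:cgls} gives
\begin{equation}\label{eq:scaled}
 g_j=g_{j-1}+\frac{s_j}{\rho_j}=By_j,\qquad x_{j+1}=x_j+D_jg_j,\qquad D_j\|Ag_j\|^2=1,
\end{equation}
and therefore
\begin{equation}\label{eq:energy}
 F_j-F_{j+1}=D_j\bigl(2\ip{r_j}{Ag_j}-1\bigr).
\end{equation}
Taking the inner product of $s_{j+1}=s_j-D_jBAg_j$ with $g_j$, and using \eqref{eq:scaled}, we obtain
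\begin{equation}\label{eq:drift}
 \ip{s_j}{g_j}=1-\sum_{i<j}D_i\ip{EAg_i}{g_i}.
\end{equation}
For $E=0$ these are identities of Hestenes and Stiefel \cite{HS}. Their local nature is also what makes them useful in rounding error analysis \cite{ST}. The sum in \eqref{eq:drift} retains every past error, and this causes a failure that is invisible in the eigenvalues of $BA$.

\begin{proposition}\label{prop:fail}
Let $B=(1+t)A^T$ with $t>0$. As long as \eqref{eq:cgls} does not break down,
\[
 F_{j+1}-F_j=D_j\,\frac{(2j+1)\,t-1}{1+t}.
\]
In particular, the residual norm increases in every step with $j>(1/t-1)/2$.
\end{proposition}

\begin{proof}
Each term of the sum in \eqref{eq:drift} equals $t$. Hence $(1+t)\ip{r_j}{Ag_j}=\ip{s_j}{g_j}=1-jt$, and we insert this in \eqref{eq:energy}.
\end{proof}

A convergence theorem must therefore include a rule for stopping or restarting. It must also treat the sum in \eqref{eq:drift} with care. A single term can be as large as $\eps/\sigma$, and we need about $\kappa$ steps. To reach \eqref{eq:cond} we must show that the whole sum is only logarithmically larger than this bound for one term.

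\section{A Change of Inner Product}\label{sec:inner}

The harmful part of $E$ maps residual components with large singular values to image components with small ones. We remove it by an inner product that solves a Lyapunov equation. This inner product is used only in the analysis. The parameter $\lambda$ below is a resolution level: singular values below $\sqrt\lambda$ are not distinguished from each other.

\begin{lemma}\label{lem:H}
Let $0<\lambda\le\|A\|^2$, $\Lambda=1+\log(\|A\|^2/\lambda)$, and $\eps\le\sqrt\lambda/8$. There is a symmetric matrix $H$ with $\|H-I\|\le4\eps/\sqrt\lambda\le\frac12$ such that
\[
 \hA=AH^{-1/2},\quad \hB=H^{1/2}B,\quad M=\hA^T\hA,\quad N=\hB\hA-M,\quad K=(M+\lambda)^{1/2}
\]
satisfy
\begin{align}
 |\ip{s}{(H-I)s}|&\le32\,\eps\,\|K^{-1/2}H^{1/2}s\|^2\qquad\text{for all }s\in\R^n,\label{eq:Ha}\\
 \|K^{-1/2}NK^{-1/2}\|&\le32\,\eps,\label{eq:Hb}\\
 \|\hB-\hA^T\|&\le C\eps\Lambda.\label{eq:Hc}
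\end{align}
\end{lemma}

\begin{proof}
Let $P=(A^TA+\lambda)^{1/2}$. For $G\in\R^{n\times n}$, the equation $P^2X+XP^2=GP$ has the solution
\[
 X=X(G)=\int_0^\infty e^{-tP^2}\,GP\,e^{-tP^2}\,dt .
\]
For $0<\theta<2$ and unit vectors $x,y$, the Cauchy--Schwarz inequality gives
\[
 |\ip{x}{P^\theta XP^{1-\theta}y}|\le\|G\|
 \Bigl(\int_0^\infty t^{\theta-1}\|P^\theta e^{-tP^2}x\|^2dt\Bigr)^{1/2}
 \Bigl(\int_0^\infty t^{1-\theta}\|P^{2-\theta}e^{-tP^2}y\|^2dt\Bigr)^{1/2}.
\]
In an eigenbasis of $P$ the two integrals evaluate to $2^{-\theta}\Gamma(\theta)$ and $2^{\theta-2}\Gamma(2-\theta)$. Thus
\begin{equation}\label{eq:mult}
 \|P^\theta XP^{1-\theta}\|\le\gamma_\theta\|G\|,\qquad \gamma_\theta=\tfrac12\sqrt{\Gamma(\theta)\Gamma(2-\theta)} .
\end{equation}
We have $\gamma_{1/2}=\gamma_{3/2}<1$, and $\gamma_\theta\le\frac12\theta^{-1/2}$ for $\theta\le1$. In particular $\|X\|\le\|G\|/\sqrt\lambda$.

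Consider the affine map on symmetric matrices
\[
 Y\mapsto-(X+X^T),\qquad X=X(G),\qquad G=(I+Y)EAP^{-1}.
\]
Since $\|AP^{-1}\|\le1$, its Lipschitz constant is at most $2\eps/\sqrt\lambda\le\frac14$. Let $Y$ be its fixed point, let $G$ and $X$ be the corresponding matrices, and put $H=I+Y$. From $\|Y\|\le2\eps(1+\|Y\|)/\sqrt\lambda$ we get the stated bound on $H-I$ and $\|G\|\le2\eps$. By \eqref{eq:mult},
\begin{equation}\label{eq:Y}
 \|P^{1/2}YP^{1/2}\|\le4\eps .
\end{equation}
Moreover,
\[
 HBA-A^TA=YP^2-\lambda Y+GP=P^2X-X^TP^2-\lambda Y .
\]
Using \eqref{eq:mult} with $\theta=\frac32$, \eqref{eq:Y}, and $P^2\ge\lambda I$, we find
\begin{equation}\label{eq:NP}
 \|P^{-1/2}(HBA-A^TA)P^{-1/2}\|\le8\eps .
\end{equation}

Next we pass from $P$ to $K$. For any $Z$ we have the Heinz-type inequality
\[
 \|P^{1/2}ZK^{-1/2}\|^2\le\|Z\|\,\|PZK^{-1}\|,
\]
because the left side is the spectral radius of $Z^TPZK^{-1}$. The same holds with $P$ and $K$ interchanged. The definitions and $\|H^{\pm1}\|\le2$ give $\|PH^{-1/2}x\|^2\le2\|Kx\|^2$ and $\|KH^{1/2}x\|^2\le2\|Px\|^2$. Hence
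\begin{equation}\label{eq:heinz}
 \|P^{1/2}H^{-1/2}K^{-1/2}\|\le\sqrt2,\qquad \|K^{1/2}H^{1/2}P^{-1/2}\|\le\sqrt2 .
\end{equation}
As $N=H^{-1/2}(HBA-A^TA)H^{-1/2}$, the first of these bounds and \eqref{eq:NP} prove \eqref{eq:Hb}.

By \eqref{eq:Y} we have $\|P^{-1/2}Ys\|\le\frac12\|P^{-1/2}s\|$. With the transpose of the second bound in \eqref{eq:heinz}, this gives
\[
 \|P^{-1/2}s\|\le2\|P^{-1/2}Hs\|\le2\sqrt2\,\|K^{-1/2}H^{1/2}s\| .
\]
Now \eqref{eq:Ha} follows from \eqref{eq:Y}.

Finally, $\hB-\hA^T=H^{-1/2}(E+YB)$ and $\|P^{-1}B\|\le2$, so it remains to bound $\|YP\|\le\|XP\|+\|PX\|$. For $\|PX\|$ we use \eqref{eq:mult} with $\theta=1$. For $\|XP\|$ we take $\theta=1/\Lambda$ and note that $\|P^\theta\|\,\|P^{-\theta}\|\le e^{1/2}$. The result is $\|YP\|\le C\eps\sqrt\Lambda$, which implies \eqref{eq:Hc}.
\end{proof}

The gain is in \eqref{eq:Hb}. The original perturbation $EA$ couples two singular values with a strength of up to $\eps$ times the larger one. After the transformation, the strength is at most a multiple of $\eps$ times their geometric mean.

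\section{Conserved Quantities}\label{sec:conserved}

Fix $\lambda$ and $H$ as in Lemma~\ref{lem:H}, and put $R_j=H^{1/2}s_j=\hB r_j$ and $d_j=H^{1/2}g_j$, with $d_{-1}=0$. Then $\hA d_j=Ag_j$, and the iteration becomes
\begin{equation}\label{eq:rec}
\begin{aligned}
 d_j&=d_{j-1}+R_j/\rho_j, &\qquad \|R_j\|^2&=(1+a_j)\rho_j,\\
 R_{j+1}&=R_j-D_j(M+N)d_j, & D_j\ip{d_j}{Md_j}&=1,
\end{aligned}
\end{equation}
where $a_j=\ip{s_j}{(H-I)s_j}/\rho_j$. We measure the errors of the two half-steps, and their running total, by
\[
 \xi_j=32\eps\,\frac{\ip{R_j}{K^{-1}R_j}}{\rho_j},\qquad
 \zeta_j=32\eps\,D_j\ip{d_j}{Kd_j},\qquad
 \Delta_j=\sum_{i\le j}\xi_i+\sum_{i<j}\zeta_i .
\]
Lemma~\ref{lem:H} shows that $|a_j|\le\min\{\xi_j,\frac12\}$.

\subsection{An Invariant for Each Shift}

For $z\ge\lambda$ let $W_z=M(M+z)^{-1}$, and define
\begin{align*}
 u_j&=\ip{R_j}{(M+z)^{-1}R_j}, & q_j^-&=\ip{R_j}{W_zd_{j-1}}+\tfrac12, & I_j^-&=z\,u_jv_{j-1}+(q_j^-)^2,\\
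 v_j&=\ip{d_j}{W_zd_j}, & q_j^+&=\ip{R_j}{W_zd_j}-\tfrac12, & I_j^+&=z\,u_jv_j+(q_j^+)^2 .
\end{align*}
With a matched backprojector, $I_j^\pm=\frac14$ for all $j$ and $z$. Determinants of resolvent forms of this kind are familiar as integrals of the Neumann system and its discrete versions \cite{MV}. Here they are useful because they involve only the current vectors, and they drift slowly even after global orthogonality is lost.

\begin{lemma}\label{lem:inv}
For every $z\ge\lambda$, whenever the quantities involved are defined,
\begin{gather}
 |\ip{R_j}{d_j}-1|\le\Delta_j,\qquad \bigl|\|d_j\|^2-S_j\bigr|\le3\Delta_jS_j,\label{eq:psi}\\
 \Bigl|\sqrt{I_j^+}-\tfrac12\Bigr|\le2\Delta_j,\qquad
 \Bigl|\sqrt{I_{j+1}^-}-\tfrac12\Bigr|\le2(\Delta_j+\zeta_j),\label{eq:I}\\
 v_j-v_{j-1}=\frac{q_j^++q_j^-}{\rho_j},\qquad
 \Bigl|q_{j+1}^--q_j^--zD_jv_j+\frac{zu_j}{\rho_j}\Bigr|\le\xi_j+\zeta_j .\label{eq:virial}
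\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:rec} we have $\ip{R_0}{d_0}=1+a_0$ and
\[
 \ip{R_{j+1}}{d_{j+1}}=\ip{R_j}{d_j}+a_{j+1}-D_j\ip{Nd_j}{d_j},\qquad
 \|d_j\|^2-\|d_{j-1}\|^2=\frac{2\ip{R_j}{d_j}-1-a_j}{\rho_j}.
\]
Together with \eqref{eq:Hb} this proves \eqref{eq:psi}.

Consider the update of $d_j$. The first identity in \eqref{eq:virial} follows from $v_j-v_{j-1}=\ip{d_j-d_{j-1}}{W_z(d_j+d_{j-1})}$. Since $W_z=I-z(M+z)^{-1}$, we also have
\begin{equation}\label{eq:half1}
 q_j^+-q_j^-=a_j-zu_j/\rho_j .
\end{equation}
Hence $I_j^+-I_j^-=a_j(q_j^++q_j^-)$. As $(q_j^\pm)^2\le I_j^\pm$, the square roots of $I_j^+$ and $I_j^-$ differ by at most $\xi_j$.

For the update of $R_j$, write $R_{j+1}=R^\circ+f$ with $R^\circ=R_j-D_jMd_j$ and $f=-D_jNd_j$. Let $u^\circ$, $q^\circ$, and $I^\circ$ be $u_{j+1}$, $q_{j+1}^-$, and $I_{j+1}^-$ evaluated with $R^\circ$ in place of $R_{j+1}$. From $MW_z=M-zW_z$ and $D_j\ip{d_j}{Md_j}=1$ we get
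\begin{equation}\label{eq:half2}
 q^\circ-q_j^+=zD_jv_j,\qquad u^\circ-u_j=-D_j(q^\circ+q_j^+),
\end{equation}
and so $I^\circ=I_j^+$.

It remains to add $f$. By \eqref{eq:Hb}, and because $0\le W_z\le I$ commutes with $K$,
\begin{equation}\label{eq:f}
 |\ip{f}{W_zd_j}|\le\zeta_j,\qquad \|K^{-1/2}f\|^2\le32\eps D_j\zeta_j .
\end{equation}
For $z\ge\lambda$ we have $K(M+z)^{-1}\le z^{-1/2}I$ and $\sqrt z\,W_z\le\frac12K$. Therefore
\[
 zv_j\,\|(M+z)^{-1/2}f\|^2\le32\eps D_j\zeta_j\sqrt z\,v_j\le\tfrac12\zeta_j^2 .
\]
The square root of $I_{j+1}^-$ is the Euclidean norm of the pair
\[
 \bigl(\sqrt{zv_j}\,(M+z)^{-1/2}R_{j+1},\ \ip{R_{j+1}}{W_zd_j}+\tfrac12\bigr).
\]
By the triangle inequality it differs from $\sqrt{I^\circ}$ by at most $2\zeta_j$. Summing these changes from $I_0^-=\frac14$ gives \eqref{eq:I}. The inequality in \eqref{eq:virial} follows from \eqref{eq:half1}, \eqref{eq:half2}, and \eqref{eq:f}.
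\end{proof}

\subsection{The Accumulated Error}

The errors $\xi_j$ and $\zeta_j$ are large when $R_j$ or $\hA d_j$ is concentrated on small singular values. The numbers $zu_j/\rho_j$ and $zD_jv_j$ measure the shares of these two vectors on singular values below about $\sqrt z$. The invariants prevent these shares from being large for many steps.

\begin{lemma}\label{lem:occ}
Let $\mathcal J$ be a set of consecutive completed steps with last index $k$. Assume that $\Delta_k+\zeta_k\le\frac18$ and $S_k\sum_{j\in\mathcal J}D_j\le\Theta$. Then
\begin{equation}\label{eq:occ}
 \sum_{j\in\mathcal J}\Bigl(\frac{zu_j}{\rho_j}+zD_jv_j\Bigr)\le C\bigl(1+\sqrt{z\Theta}\bigr)\qquad\text{for all }z\ge\lambda .
\end{equation}
Consequently,
\begin{equation}\label{eq:block}
 \sum_{j\in\mathcal J}(\xi_j+\zeta_j)\le C\eps\bigl(\lambda^{-1/2}+\Lambda\sqrt\Theta+\sqrt\lambda\,\Theta\bigr),\qquad
 |\mathcal J|\le C\bigl(1+\|A\|\sqrt\Theta\bigr).
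\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:I} all the relevant $I_j^\pm$ are at most $1$. Thus $|q_j^\pm|\le1$ and $zu_jv_j\le1$. Then \eqref{eq:virial} has two consequences. First, $|v_j-v_{j-1}|\le2/\rho_j$. Second, over any set of consecutive indices in $\mathcal J$, the sums of $zu_j/\rho_j$ and of $zD_jv_j$ differ by at most $3$. We also have $zu_j/\rho_j\le1+a_j\le2$.

Let $h>0$, and divide $\mathcal J$ into groups on which $\lfloor S_j/h\rfloor$ is constant. There are at most $1+S_k/h$ groups. Consider a group with first index $i$. The sum of $1/\rho_j$ over its other indices is less than $h$, so $|v_j-v_i|<2h$ throughout the group.
\begin{itemize}
\item If $v_i\le3h$, then $\sum zD_jv_j\le5zh\sum D_j$ over the group.
\item If $v_i>3h$, then $v_j>h$ and $zu_j\le1/h$. Hence $\sum zu_j/\rho_j\le2+1$ over the group.
\end{itemize}
In either case the group contributes at most $9+10zh\sum D_j$ to \eqref{eq:occ}. Adding the groups and choosing $h^2=S_k/(z\sum_{\mathcal J}D_j)$ proves \eqref{eq:occ}.

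Let $\mathcal Z$ be the set of numbers $2^i\lambda\le6\|A\|^2$ with $i\ge0$. It has at most $C\Lambda$ elements. Every eigenvalue $\mu$ of $M$ lies in $[0,2\|A\|^2]$, so some $z\in\mathcal Z$ satisfies $\mu+\lambda\le z<2(\mu+\lambda)$. For this $z$ we have $(\mu+\lambda)^{-1/2}\le3\sqrt z/(\mu+z)$. Using also $K=MK^{-1}+\lambda K^{-1}$, we obtain
\[
 K^{-1}\le3\sum_{z\in\mathcal Z}\sqrt z\,(M+z)^{-1},\qquad
 K\le\sqrt\lambda\,I+3\sum_{z\in\mathcal Z}\sqrt z\,W_z .
\]
By \eqref{eq:occ} and $\|d_j\|^2\le2S_j$, it follows that
\[
 \sum_{j\in\mathcal J}(\xi_j+\zeta_j)\le C\eps\sum_{z\in\mathcal Z}\frac{1+\sqrt{z\Theta}}{\sqrt z}+C\eps\sqrt\lambda\,\Theta .
\]
This gives the first bound in \eqref{eq:block}. For the second, apply \eqref{eq:occ} with $z=2\|A\|^2\ge\|M\|$, for which $zu_j/\rho_j\ge(1+a_j)/2\ge\frac14$.
\end{proof}

Lemma~\ref{lem:inv} needs a small accumulated error, and Lemma~\ref{lem:occ} in turn bounds that error. We now close this loop. Let $\Theta_1,\ldots,\Theta_J$ be positive numbers, assume that $\lambda:=1/\max_\ell\Theta_\ell$ is at most $\|A\|^2$, and put
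\begin{equation}\label{eq:eta}
 \Omega=\sum_{\ell=1}^J\sqrt{\Theta_\ell},\qquad \eta=\eps\bigl(\Lambda\Omega+J/\sqrt\lambda\bigr).
\end{equation}
The \emph{level} of an index $j$ is the least $\ell\ge1$ with $F_j>2^{-\ell}F_0$. We call $j$ \emph{admissible} if $s_j\ne0$, its level $\ell$ is at most $J$, and $F_jS_j\le\Theta_\ell$.

\begin{proposition}\label{prop:stable}
There is an absolute constant $c>0$ with the following property. If $\eta\le c$ and the indices $0,\ldots,k-1$ are admissible, then these steps do not break down, and:
\begin{enumerate}
\item[(i)] $F_j-F_{j+1}=(1+O(\eta))D_j\ge\frac12D_j$ for $j<k$;
\item[(ii)] for each $j\le k$ with $s_j\ne0$, both $\|d_j\|^2$ and $\|g_j\|^2$ equal $(1+O(\eta))S_j$, and $zu_jv_j\le1$ for all $z\ge\lambda$;
\item[(iii)] $k\le C(J+\|A\|\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\eps/\sqrt\lambda\le\eta$, Lemma~\ref{lem:H} applies. We prove the assertions by induction on $k$, together with
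\begin{equation}\label{eq:ind}
 \sum_{j<k}(\xi_j+\zeta_j)\le C_*\eta .
\end{equation}
The absolute constant $C_*$ is specified below, and $c$ is chosen after it.

Assume \eqref{eq:ind} and $s_k\ne0$. As $\xi_k\le64\eps/\sqrt\lambda$, we have $\Delta_k=O(\eta)$. Then (ii) at the index $k$ follows from Lemma~\ref{lem:inv} and $\|H-I\|=O(\eta)$.

Suppose also that $k$ is admissible. By \eqref{eq:Hc} and \eqref{eq:psi},
\[
 \ip{r_k}{Ag_k}=\ip{R_k}{d_k}-\ip{(\hB-\hA^T)r_k}{d_k}
 =1+O(\eta)+O\bigl(\eps\Lambda\sqrt{F_kS_k}\bigr)=1+O(\eta).
\]
Thus $Ap_k\ne0$, and \eqref{eq:energy} gives (i) at the index $k$. It follows that $D_k\|d_k\|^2\le4F_kS_k\le4/\lambda$. From $K\le M^{1/2}+\sqrt\lambda\,I$ and $D_k\ip{d_k}{Md_k}=1$ we get
\[
 \zeta_k\le32\eps\bigl(\sqrt{D_k}\,\|d_k\|+\sqrt\lambda\,D_k\|d_k\|^2\bigr)\le C\eta .
\]
Hence $\Delta_k+\zeta_k\le\frac18$ if $c$ is small.

By (i), the indices $j\le k$ of a given level $\ell$ are consecutive. If the first is $i$ and the last is $i'$, the sum of their $D_j$ is at most $2F_i\le4F_{i'}$. Lemma~\ref{lem:occ} therefore applies to them with $\Theta=4\Theta_\ell$. We sum \eqref{eq:block} over the levels and use $\lambda\Theta_\ell\le1$. This proves (iii) with $k+1$ in place of $k$, and it gives $\sum_{j\le k}(\xi_j+\zeta_j)\le C\eta$. The last constant comes from Lemma~\ref{lem:occ} alone and does not depend on $C_*$. We take it as $C_*$, which completes the induction.
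\end{proof}

To summarize, the behavior of the unmatched iteration is controlled by the scalars $F_jS_j$. The next two sections bound them.

\section{Convergence}\label{sec:conv}

Let $A$ have full column rank, with smallest singular value $\sigma$ and $\kappa=\|A\|/\sigma$. If $\eps<\sigma$, then $\|BAx\|\ge(\sigma-\eps)\|Ax\|$, so $BA$ is nonsingular. The target of the iteration is
\[
 x^*=(BA)^{-1}Bb .
\]
This is the fixed point studied in \cite{DHHR,EH}. It equals $\bar x$ for noise-free data.

\begin{theorem}\label{thm:conv}
There are absolute constants $c,C>0$ such that the following holds. Let $0<\tol\le\frac12$ and assume that
\[
 \eps\,\log(2\kappa)\,\log(1/\tol)\le c\,\sigma .
\]
Then, for every $b$, the iteration \eqref{eq:cgls} reaches an iterate with
\[
 \|A(x_k-x^*)\|\le\tol\,\|Ax^*\|,\qquad k\le C\kappa\log(1/\tol).
\]
Until the first such iterate it does not break down, and $\|A(x_j-x^*)\|$ decreases strictly.
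\end{theorem}

\begin{proof}
The iterates depend on $b$ only through $Bb$, so we may replace $b$ by $Ax^*$. Then $r_j=A(x^*-x_j)$. We apply Proposition~\ref{prop:stable} with
\[
 J=\lceil2\log_2(1/\tol)\rceil,\qquad \Theta_\ell=9/\sigma^2,\qquad \lambda=\sigma^2/9 .
\]
Then $\Omega=3J/\sigma$ and $\Lambda\le C\log(2\kappa)$, so the hypothesis makes $\eta$ as small as we need.

Suppose that $0,\ldots,k-1$ are admissible and $F_k>\tol^2F_0$. We show that $k$ is admissible. Its level is at most $J$, and $s_k\ne0$ because $BA$ is nonsingular. Take $z=\sigma^2$. Since $M\ge\frac23\sigma^2I$, we have $W_z\ge\frac25I$. Hence $v_k\ge\frac25\|d_k\|^2\ge S_k/3$. The residual $r_k$ lies in the range of $\hA$, so \eqref{eq:Hc} gives
\[
 \sqrt{u_k}\ge\|(M+z)^{-1/2}\hA^Tr_k\|-\frac{C\eps\Lambda}{\sigma}\sqrt{F_k}
 \ge\Bigl(\sqrt{2/5}-C\eta\Bigr)\sqrt{F_k}\ge\sqrt{F_k/3}.
\]
Now $zu_kv_k\le1$ yields $F_kS_k\le9/\sigma^2$, as required.

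Thus every index before the tolerance is reached is admissible. Parts (i) and (iii) of Proposition~\ref{prop:stable} give the result.
\end{proof}

By Proposition~\ref{prop:fail}, the iteration may later move away from $x^*$. A restart discards the sum in \eqref{eq:drift}. Restarting is a familiar safeguard for conjugate gradients, and here it gives a guarantee. Consider the following rule: \emph{whenever $\|s_j\|$ has fallen to half its value at the last start, restart from $x_j$ with $p_j=s_j$.} The rule uses neither $\eps$ nor any eigenvalue.

\begin{corollary}\label{cor:restart}
If $\eps\log^2(2\kappa)\le c\,\sigma$, the restarted iteration either reaches $x^*$ exactly or converges to it. Each cycle has at most $C\kappa\log(2\kappa)$ steps and halves $\|B(b-Ax)\|$.
\end{corollary}

\begin{proof}
We may assume $\eps\le\sigma/2$. Then
\[
 \tfrac12\sigma\,\|A(x-x^*)\|\le\|B(b-Ax)\|\le\tfrac32\|A\|\,\|A(x-x^*)\| .
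\]
A cycle is a run of \eqref{eq:cgls} with the current residual as data. It ends no later than when $\|A(x-x^*)\|$ has been reduced by the factor $1/(6\kappa)$. Apply Theorem~\ref{thm:conv} with this value of $\tol$.
\end{proof}

For an arbitrary $A$ and a shift $\alpha>0$, we can apply these results to the augmented problem from \cite{DHHR},
\[
 \begin{bmatrix}A\\ \sqrt\alpha\,I\end{bmatrix},\qquad [\,B,\ \sqrt\alpha\,I\,],\qquad \begin{bmatrix}b\\0\end{bmatrix}.
\]
Its mismatch is still $\eps$. Its smallest singular value is at least $\sqrt\alpha$, and its condition number is at most $\kappa_\alpha=(1+\|A\|^2/\alpha)^{1/2}$. So if $\eps\log^2(2\kappa_\alpha)\le c\sqrt\alpha$, restarted CGLS converges to the shifted fixed point $(BA+\alpha I)^{-1}Bb$ of \cite{DHHR}.

Each cycle then takes $O(\kappa_\alpha\log(2\kappa_\alpha))$ steps. The stationary shifted iteration can need order $\kappa_\alpha^2$ steps to halve the error, even for $B=A^T$. The size of the shift is also close to the worst-case minimum: the scalars $A=\eps/2$ and $B=-\eps/2$ give $BA=-\eps^2/4$.

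\section{Semi-Convergence}\label{sec:semi}

In CT the smallest singular value of $A$ may be far below $\eps$, and the iteration is stopped early. We now drop all assumptions on the rank of $A$. Scaling $A$ and $B$ by a common factor only rescales the iterates, so we take $\|A\|=1$. We use the standard model
\begin{equation}\label{eq:source}
 \bar x=(A^TA)^\nu w,\quad \nu>0,\qquad \|e\|\le\delta\le\|w\|,\qquad
 \sigma_*=\bigl(\delta/\|w\|\bigr)^{1/(2\nu+1)},
\end{equation}
with $\delta>0$. The optimal order of the worst-case error in this model is $\|w\|\sigma_*^{2\nu}$. Nemirovskii \cite{Nem} proved that CGLS with the discrepancy principle attains it when $B=A^T$; see also \cite{Hanke}. His analysis allows a perturbed operator, but it uses the exact adjoint of that operator.

\begin{theorem}\label{thm:semi}
Let $\nu>0$ and $\tau>1$. There are constants $c,C>0$, depending only on $\nu$ and $\tau$, such that the following holds. Assume $\|A\|=1$, \eqref{eq:source}, and
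\begin{equation}\label{eq:condsemi}
 \eps\,\log(2/\sigma_*)\le c\,\sigma_*^{\max\{1,2\nu\}} .
\end{equation}
Then \eqref{eq:cgls} reaches, without breakdown, a first index $k$ with $\|r_k\|\le\tau\delta$, and
\[
 k\le\frac{C}{\sigma_*},\qquad \|x_k-\bar x\|\le C\,\|w\|^{\frac1{2\nu+1}}\,\delta^{\frac{2\nu}{2\nu+1}} .
\]
\end{theorem}

\begin{proof}
In this proof all constants may depend on $\nu$ and $\tau$. The constant $c$ is chosen last, and $O(c)$ denotes $c$ times a quantity bounded independently of $c$. By homogeneity we take $\|w\|=1$. Put $\beta=1/(2\nu+1)$, so that $\sigma_*=\delta^\beta$, and note that $F_0\le4$. Define
\[
 T_j=\sum_{i<j}(F_i-F_{i+1})S_i,\qquad
 \overline T_j=\sum_{i\le j}\frac{F_i}{\rho_i}=T_j+F_jS_j,\qquad
 \Phi_j=\sum_{i<j}D_i\|y_i\| .
\]
The Cauchy--Schwarz inequality gives $\|y_j\|^2\le S_j\overline T_j$.

\smallskip
\emph{Step 1: The induction.}
We shall prove that every index $j$ before the stopping index satisfies $s_j\ne0$ and
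\begin{equation}\label{eq:claim}
 F_jS_j\le\Xi_j:=\max\{t_jT_j,\ C_2F_j^{-\beta}\},\qquad
 t_j=\begin{cases}\beta/2,&F_j\ge C_4\delta^2,\\ t,&F_j<C_4\delta^2.\end{cases}
\end{equation}
The constants $t,C_2,C_4\ge1$ are fixed in Step 4, without reference to $c$. Put
\[
 C_5=2C_2C_4^{\,t}/\beta,\qquad C_1=(1+t)C_5+C_2 .
\]
If $F_0\le\tau^2\delta^2$ there is nothing to prove here. Otherwise let $J$ be the least integer with $2^{-J}F_0\le\delta^2$, and let $\Theta_\ell=C_1(2^{-\ell}F_0)^{-\beta}$. In \eqref{eq:eta}, both $\Omega$ and $\lambda^{-1/2}$ are then at most $C/\sigma_*$, and both $J$ and $\Lambda$ are at most $C\log(2/\sigma_*)$. Thus $\eta=O(c)$.

Assume that every $i<j$ precedes the stopping index and satisfies $s_i\ne0$, \eqref{eq:claim}, and
\begin{equation}\label{eq:Tbar}
 \overline T_i\le C_1F_i^{-\beta}\le C_1/\sigma_*^2 .
\end{equation}
These indices are admissible, so Proposition~\ref{prop:stable} applies. In particular, $F_0>\cdots>F_j$.

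Suppose that $F_j>\tau^2\delta^2$, and let $\theta_i=1-F_{i+1}/F_i\le\log(F_i/F_{i+1})$. By \eqref{eq:claim},
\[
 T_{i+1}=T_i+\theta_iF_iS_i\le(1+t_i\theta_i)T_i+C_2\theta_iF_i^{-\beta}.
\]
We have $\sum_{i<l<j}t_l\theta_l\le\frac\beta2\log(F_i/F_j)+t\log C_4$. Therefore
\begin{equation}\label{eq:T}
 T_j\le C_2C_4^{\,t}F_j^{-\beta/2}\sum_{i<j}(F_i-F_{i+1})F_i^{-1-\beta/2}\le C_5F_j^{-\beta},
\end{equation}
where the sum was bounded by an integral. Hence \eqref{eq:claim} at the index $j$ will imply \eqref{eq:Tbar} at the index $j$. It remains to prove $s_j\ne0$ and \eqref{eq:claim}.

\smallskip
\emph{Step 2: An upper bound for the residual on small singular values.}
This step uses only the hypotheses for $i<j$, so it also applies when $j$ is the stopping index. Proposition~\ref{prop:stable}(i) gives $\sum_{l\le i<j}D_i\le2F_l$. With $\overline T_{-1}=0$ and \eqref{eq:Tbar}, we obtain
\[
 \Phi_j\le2\sum_{l<j}\frac{F_l^{3/2}}{\rho_l}
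 \le2C_1\sum_{l<j}F_l^{1/2-\beta}\,\frac{\overline T_l-\overline T_{l-1}}{\overline T_l}.
\]
Since $\delta^2<F_l\le4$, we have $F_l^{1/2-\beta}\le2\sigma_*^{\min\{2\nu-1,0\}}$. Since $\overline T_0\ge\|B\|^{-2}\ge\frac14$, the quotients sum to at most $C\log(2/\sigma_*)$. By \eqref{eq:condsemi},
\begin{equation}\label{eq:Phi}
 \eps\Phi_j=O(c)\,\sigma_*^{2\nu}.
\end{equation}

For $z>0$ let $\Pi_z$ be the spectral projector of $AA^T$ for $[0,z]$, and let $m_j=\max_{i\le j}\|\Pi_zr_i\|$. We have
\[
 \Pi_zr_j=\Pi_zb-\sum_{i<j}D_i\bigl(AA^T\Pi_zy_i+\Pi_zAEy_i\bigr).
\]
Here $\|\Pi_zb\|\le\delta+z^{\nu+1/2}$, $\|\Pi_zy_i\|\le S_im_i$, and $\|\Pi_zA\|\le\sqrt z$. The discrete Gronwall inequality and $\sum_{i<j}D_iS_i\le2T_j$ give
\begin{equation}\label{eq:low}
 m_j\le e^{2zT_j}\bigl(\delta+z^{\nu+1/2}+\sqrt z\,\eps\Phi_j\bigr).
\end{equation}

Now let $F_j>\tau^2\delta^2$, and take $z=C_3/\Xi_j$, with $C_3$ fixed in Step 4. Then $zT_j\le C_3/t_j$ and $z\le(C_3/C_2)F_j^\beta$. Also $\sigma_*^{2\nu}\le F_j^{\nu\beta}$ and $\beta(\nu+\frac12)=\frac12$. So \eqref{eq:Phi} and \eqref{eq:low} give
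\begin{equation}\label{eq:upper}
 \frac{\|\Pi_zr_j\|}{\sqrt{F_j}}\le e^{2C_3/t_j}\Bigl(\frac{\delta}{\sqrt{F_j}}+\Bigl(\frac{C_3}{C_2}\Bigr)^{\nu+1/2}+O(c)\Bigr).
\end{equation}

\smallskip
\emph{Step 3: A lower bound if the claim fails.}
With the same $z$, we show that $s_j=0$ or $F_jS_j>\Xi_j$ implies
\begin{equation}\label{eq:lower}
 \frac{\|\Pi_zr_j\|}{\sqrt{F_j}}\ge\frac{1-2/\sqrt{C_3}-O(c)}{\sqrt{1+1/t_j}} .
\end{equation}
By \eqref{eq:T} we have $\Xi_j\le C/\sigma_*^2$, and hence $\eps/\sqrt z=O(c)$. If $s_j=0$, then $\|A^Tr_j\|\le\eps\sqrt{F_j}$. Thus $\|(I-\Pi_z)r_j\|=O(c)\sqrt{F_j}$, and \eqref{eq:lower} follows.

Let $s_j\ne0$ and $F_jS_j>\Xi_j$. Summing the increments of $\ip{y_j}{r_j}$ gives
\[
 \ip{y_j}{r_j}=\overline T_j-\sum_{i<j}D_i\ip{y_i}{Ag_i}.
\]
For $i<j$ we have $\eps\|y_i\|=O(c)\sqrt{S_i}$ by \eqref{eq:Tbar}. Therefore
\[
 \ip{y_i}{Ag_i}=\|g_i\|^2-\ip{Ey_i}{g_i}=(1+O(c))S_i .
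\]
Proposition~\ref{prop:stable}(i) and $T_j<F_jS_j/t_j$ now show that
\[
 \ip{y_j}{r_j}=F_jS_j+O(c)\,T_j=(1+O(c))F_jS_j,\qquad
 \|y_j\|\le\sqrt{1+1/t_j}\;S_j\sqrt{F_j}.
\]
We split $r_j$ by $\Pi_z$. The two parts satisfy
\begin{align*}
 \ip{y_j}{\Pi_zr_j}&\le\sqrt{1+1/t_j}\;F_jS_j\,\frac{\|\Pi_zr_j\|}{\sqrt{F_j}},\\
 \ip{y_j}{(I-\Pi_z)r_j}&\le\|A^Ty_j\|\sqrt{F_j/z}
 \le\bigl(2\sqrt{S_j}+\eps\|y_j\|\bigr)\sqrt{F_j/z}
 \le\Bigl(\frac2{\sqrt{C_3}}+O(c)\Bigr)F_jS_j .
\end{align*}
In the second line we used $A^Ty_j=g_j-Ey_j$, Proposition~\ref{prop:stable}(ii), and $1/z<F_jS_j/C_3$. Adding the two parts proves \eqref{eq:lower}.

\smallskip
\emph{Step 4: The constants.}
Choose $C_3$ so that $\gamma:=1-2/\sqrt{C_3}>1/\tau$. Then choose $t$ and $C_4$ so large that
\[
 e^{2C_3/t}\sqrt{1+1/t}\;\tau^{-1}<\gamma,\qquad
 e^{4C_3/\beta}\sqrt{1+2/\beta}\;C_4^{-1/2}<\gamma .
\]
Next choose $C_2$ large and finally $c$ small. Then \eqref{eq:upper} and \eqref{eq:lower} contradict each other for both values of $t_j$. This completes the induction. Proposition~\ref{prop:stable} shows that the stopping index is reached without breakdown and that $k\le C(J+\Omega)\le C/\sigma_*$.

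\smallskip
\emph{Step 5: The error.}
Take $z=\sigma_*^2$, and let $\Pi'$ be the spectral projector of $A^TA$ for $[0,z]$. Then
\[
 \|(I-\Pi')(x_k-\bar x)\|\le\frac{\|A(x_k-\bar x)\|}{\sigma_*}\le(\tau+1)\sigma_*^{2\nu},\qquad
 \|\Pi'\bar x\|\le\sigma_*^{2\nu}.
\]
If $k=0$ we are done. Otherwise $T_k\le\overline T_{k-1}\le C_1/\sigma_*^2$, so \eqref{eq:Phi} and \eqref{eq:low} give $m_k\le C\delta$. From $\Pi'x_k=\sum_{i<k}D_i(A^T\Pi_zy_i+\Pi'Ey_i)$ we conclude that
\[
 \|\Pi'x_k\|\le2\sigma_*T_km_k+\eps\Phi_k\le C\sigma_*^{2\nu}.
\]
The three bounds together prove the theorem.
\end{proof}

Under \eqref{eq:condsemi}, the mismatch thus changes neither the order of the error nor the order of the bound on the number of steps. The method needs only $\delta$; it does not use $\nu$, $\|w\|$, $\eps$, or a shift.

If the noise is too small for \eqref{eq:condsemi}, the theorem can be applied with a larger $\delta$, since $\delta$ is only an upper bound. For small $\eps$ this gives an error of order $\|w\|\,(\eps\log(1/\eps))^{\min\{2\nu,1\}}$.

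\section{Examples}\label{sec:examples}

We give examples showing that the hypotheses of both theorems are necessary up to one logarithmic factor.

\subsection{The Condition for Convergence}

Let $\kappa\ge2$, $0<\eps\le1$, and $k=\lfloor1/\eps\rfloor$. The Chebyshev bound for conjugate gradients is attained at any prescribed step \cite{Gre79}. Thus there are a nonsingular diagonal matrix $A$, with extreme singular values $1$ and $\sigma=1/\kappa$, and a vector $b$ such that
\[
 \|b-Ax\|\ge\Bigl(\frac{\kappa-1}{\kappa+1}\Bigr)^k\|b\|\ge e^{-3k/\kappa}\|b\|
\]
for every $x$ in the span of $A^Tb,\ldots,(A^TA)^{k-1}A^Tb$.

Take $B=(1+\eps)A^T$. The iterates $x_0,\ldots,x_k$ lie in this span, and by Proposition~\ref{prop:fail} the residual norm does not decrease after step $k$. Since $Ax^*=b$, every iterate satisfies
\[
 \|A(x_j-x^*)\|\ge e^{-3\sigma/\eps}\,\|Ax^*\| .
\]
Hence the conclusion of Theorem~\ref{thm:conv} fails when $\eps\log(1/\tol)>3\sigma$. In this example $BA$ is symmetric positive definite, so the stationary iteration converges without a shift.

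\subsection{The Condition for Semi-Convergence}

Let $0<\eps\le1$ and $\|w\|=1$. The iterates of CGLS lie in the range of $B$, as do those of the stationary and GMRES methods in \cite{DHHR,HHM} when started from zero.
\begin{itemize}
\item For $A=\mathrm{diag}(1,\eps)$, $B=\mathrm{diag}(1,0)$, and $w=(0,1)^T$, the distance from $\bar x$ to the range of $B$ is $\eps^{2\nu}$.
\item For $A=(1,0)$, $B=(1,\eps)^T$, and $w=(1,0)^T$, this distance is $\eps/\sqrt{1+\eps^2}$.
\end{itemize}
For any of these methods, an error bound $C\sigma_*^{2\nu}$ therefore forces $\eps\le C'\sigma_*^{\max\{1,2\nu\}}$. This is \eqref{eq:condsemi} without the logarithm.

\section{Conclusions}\label{sec:concl}

We have shown that CGLS keeps its optimal order of convergence with an unmatched backprojector, provided that the mismatch is logarithmically smaller than the singular values to be resolved. For ill-posed problems the discrepancy principle gives the optimal order of accuracy, without a shift or an eigenvalue estimate. The method can fail through a slow drift that the spectrum of $BA$ does not reveal, and restarting removes this drift.

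Some questions remain. We do not know whether the factor $\log(2\kappa)$ in \eqref{eq:cond}, or the logarithm in \eqref{eq:condsemi}, is necessary. The constants have not been optimized, and we report no numerical experiments. The analysis concerns the recurrence \eqref{eq:cgls} with a fixed linear $B$ in exact arithmetic. It does not cover LSQR, whose equivalence to CGLS relies on $B=A^T$.

\begin{thebibliography}{99}
\small

\bibitem{AR} A. Alsubhi and R. Renaut, \emph{Hybrid GKB methods for X-ray tomography problems with unmatched back projector}, arXiv:2607.13381, 2026.

\bibitem{BPS} R. Bentley, M. Pasha, M. Sabat\'e Landman, L. Yang, and J. Zhang, \emph{Hybrid ABBA-GMRES for unmatched backprojectors in large scale X-ray computerized tomography}, arXiv:2602.17892, 2026.

\bibitem{Chen} T. Chen, \emph{A simple stability analysis of the Lanczos algorithm in finite precision arithmetic}, arXiv:2608.21268, 2026.

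\bibitem{CPRST} E. Chouzenoux, J.-C. Pesquet, C. Riddell, M. Savanier, and Y. Trousset, \emph{Convergence of proximal gradient algorithm in the presence of adjoint mismatch}, Inverse Problems, 37 (2021), 065009.

\bibitem{DEM} M. Derezi\'nski, E. N. Epperly, and R. A. Meyer, \emph{The matrix-vector complexity of $Ax=b$}, arXiv:2602.04842, 2026.

\bibitem{DHHR} Y. Dong, P. C. Hansen, M. E. Hochstenbach, and N. A. B. Riis, \emph{Fixing nonconvergence of algebraic iterative reconstruction with an unmatched backprojector}, SIAM J. Sci. Comput., 41 (2019), pp.~A1822--A1839.

\bibitem{EH} T. Elfving and P. C. Hansen, \emph{Unmatched projector/backprojector pairs: Perturbation and convergence analysis}, SIAM J. Sci. Comput., 40 (2018), pp.~A573--A591.

\bibitem{Gre79} A. Greenbaum, \emph{Comparison of splittings used with the conjugate gradient algorithm}, Numer. Math., 33 (1979), pp.~181--193.

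\bibitem{Gre89} A. Greenbaum, \emph{Behavior of slightly perturbed Lanczos and conjugate-gradient recurrences}, Linear Algebra Appl., 113 (1989), pp.~7--63.

\bibitem{HHT} D. Halikias, M. E. Hochstenbach, and A. Townsend, \emph{Transpose-free linear algebra}, arXiv:2606.01335, 2026.

\bibitem{Hanke} M. Hanke, \emph{Conjugate Gradient Type Methods for Ill-Posed Problems}, Longman, Harlow, 1995.

\bibitem{HHM} P. C. Hansen, K. Hayami, and K. Morikuni, \emph{GMRES methods for tomographic reconstruction with an unmatched back projector}, J. Comput. Appl. Math., 413 (2022), 114352.

\bibitem{HS} M. R. Hestenes and E. Stiefel, \emph{Methods of conjugate gradients for solving linear systems}, J. Res. Nat. Bur. Standards, 49 (1952), pp.~409--436.

\bibitem{MV} J. Moser and A. P. Veselov, \emph{Discrete versions of some classical integrable systems and factorization of matrix polynomials}, Comm. Math. Phys., 139 (1991), pp.~217--243.

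\bibitem{Nem} A. S. Nemirovskii, \emph{The regularizing properties of the adjoint gradient method in ill-posed problems}, USSR Comput. Math. Math. Phys., 26 (1986), no.~2, pp.~7--16.

\bibitem{Paige} C. C. Paige, \emph{Accuracy and effectiveness of the Lanczos algorithm for the symmetric eigenproblem}, Linear Algebra Appl., 34 (1980), pp.~235--258.

\bibitem{Sidky} E. Y. Sidky, P. C. Hansen, J. S. J{\o}rgensen, and X. Pan, \emph{Iterative image reconstruction for CT with unmatched projection matrices using the generalized minimal residual algorithm}, arXiv:2201.07408, 2022.

\bibitem{ST} Z. Strako\v{s} and P. Tich\'y, \emph{On error estimation in the conjugate gradient method and why it works in finite precision computations}, Electron. Trans. Numer. Anal., 13 (2002), pp.~56--80.

\bibitem{ZG} G. L. Zeng and G. T. Gullberg, \emph{Unmatched projector/backprojector pairs in an iterative reconstruction algorithm}, IEEE Trans. Med. Imaging, 19 (2000), pp.~548--555.

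\end{thebibliography}

\end{document}
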